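\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\Rn}{{\R^n}}
\newcommand{\cE}{\mathcal E}
\newcommand{\Prob}{\mathcal P}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\Wab}{W_{\al,\bt}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Regular simplices from a reproducing kernel]
{Affine functions, a reproducing kernel, and simplex ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let particles in $\Rn$ interact through the potential $|x|^\al/\al-|x|^\bt/\bt$, with $\bt\ge2$. Lim and McCann proved that for large $\al$ the energy is least exactly when the mass is shared equally among the vertices of a unit simplex. We give a one-page proof, valid for all $\al>\max\{4,\bt\}$. It consists of one application of the Cauchy--Schwarz inequality, against the reproducing kernel of the affine functions, and one chord of the convex function $s\mapsto r^s$. The number $n+1$ enters as the dimension of the space of affine functions.

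The same inequality also gives short proofs of their theorem on unbalanced local minimizers, with the original constants, and of their isodiametric variance bound.
\end{abstract}

\maketitle

\noindent\emph{Keywords: interaction energy, mild repulsion, regular simplex, reproducing kernel, local minimizer, isodiametric variance bound}

\noindent\emph{MSC2020 Classification: 49K30, 70F45, 52A40}

\section{Introduction}

A pair potential $W$, bounded from below, assigns to each measure $\mu$ in the set $\Prob(\Rn)$ of Borel probability measures on $\Rn$ the interaction energy
\begin{equation}\label{energy}
\cE_W(\mu):=\iint W(x-y)\,d\mu(x)\,d\mu(y)\in(-\infty,+\infty].
\end{equation}
This note concerns the minimizers of \eqref{energy}, in any dimension $n\ge1$, for the mildly repulsive power laws
\begin{equation}\label{potential}
\Wab(x):=\frac{|x|^\al}{\al}-\frac{|x|^\bt}{\bt},\qquad \al>\bt\ge2,
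\end{equation}
under which each pair of particles prefers to be at distance one.

Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR} and Carrillo, Figalli and Patacchini \cite{CFP} showed that mild repulsion drives minimizers to concentrate on small sets, and Kang, Kim, Lim and Seo \cite{KKLS} studied them on the line. Lim and McCann \cite{LM} then found the minimizers in every dimension when $\al$ is large: they are uniform measures on the vertices of a regular simplex. Their proof solves the problem $\al=\infty$ by a variance bound equivalent to Jung's theorem. It reaches finite $\al$ through $\Gamma$-convergence, the Euler--Lagrange equation, the geometry of Reuleaux simplices and a second variation estimate.

The simplest earlier proof that we know is due to Davies, Lim and McCann \cite{DLM}, and it is the closest to ours. They begin at $(\al,\bt)=(4,2)$. Adapting an argument of Lopes \cite{Lopes}, they show that this energy is convex on centered measures and that all its minimizers have the same second moment tensor. A spherically symmetric minimizer shows that the tensor is scalar. They then solve a constrained moment problem, optimize over the radius, and check that the simplex has the required moments. Finally a comparison principle, based on monotonicity in the exponents, carries the conclusion to larger $(\al,\bt)$. For recent uses of the theorem and its relatives, see Lim and Seo \cite{LS} on small diffusion and Novaga, Onoue and Paolini \cite{NOP} on centered measures on the sphere.

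We keep from \cite{DLM} the idea of comparing with the exponents $(4,2)$, but replace the analysis at that point by a single identity. If $P$ is the reproducing kernel of the affine functions in $L^2(\mu)$, then
\[
\iint\big(1-|x-y|^2\big)P\,d\mu\,d\mu=1,
\qquad\text{while}\qquad
\iint P^2\,d\mu\,d\mu\le n+1 .
\]
The Cauchy--Schwarz inequality now gives the sharp lower bound for every $\mu$ at once. We need no existence theorem for minimizers, no convexity of the energy, no symmetrization or centering, and no computation of moments. The only geometric fact used is that $|x-y|^2=x\cdot(x-y)+y\cdot(y-x)$.

\begin{definition}[Unit simplices]
Points $x_0,\dots,x_n\in\Rn$ are the \emph{vertices of a unit $n$-simplex} if $|x_i-x_j|=1$ whenever $i\ne j$.
\end{definition}

An example is the standard basis of $\R^{n+1}$ divided by $\sqrt2$, viewed inside its affine hull. The first theorem contains the main result of Lim and McCann \cite[Theorem 1.3]{LM}, since it applies to every $\al>\max\{4,\bt\}$.

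\begin{theorem}[Balanced unit simplices are the only ground states]\label{T:global}
Let $\al>\bt\ge2$ and $\al\ge4$, with $(\al,\bt)\ne(4,2)$. Then every $\mu\in\Prob(\Rn)$ satisfies
\[
\cE_{\Wab}(\mu)\ge\frac{n}{n+1}\Big(\frac1\al-\frac1\bt\Big).
\]
Equality holds if and only if $\mu$ is uniform on the vertices of a unit $n$-simplex.
\end{theorem}

\begin{remark}[Range of exponents]
This explicit range was first obtained in \cite[Corollary 1.4]{DLM}. When $\bt=2\le n$ the threshold $4$ is optimal, because uniqueness fails at $(4,2)$ \cite[Theorem 1.1]{DLM}. That paper also treats some exponents $\al<4$, when $n=1$ or $\bt>2$. These lie beyond the theorem of \cite{LM}, and we do not reprove them.
\end{remark}

The other main result of \cite{LM} allows unequal masses at the vertices. To state it, let $d_\infty(\mu,\nu)$ be the infimum of $\|X-Y\|_{L^\infty}$ over pairs of random vectors with laws $\mu$ and $\nu$.

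\begin{theorem}[Unbalanced unit simplices are local minimizers]\label{T:local}
Let $\al>\bt\ge2$. Let $\hat\mu=\sum_{i=0}^n m_i\delta_{x_i}\in\Prob(\Rn)$, where the $x_i$ are the vertices of a unit $n$-simplex and $0<m_0\le\dots\le m_n$. If $\bt=2$, assume also that
\begin{equation}\label{threshold}
\al>2+\frac{m_n^2\min\{n,2\}}{m_0m_1}.
\end{equation}
Then for some $r>0$, the condition $d_\infty(\mu,\hat\mu)<r$ implies $\cE_{\Wab}(\mu)\ge\cE_{\Wab}(\hat\mu)$, with equality only if $\mu$ is obtained from $\hat\mu$ by a rotation and a translation.
\end{theorem}

In \cite{LM} the local analysis is a step towards the global theorem. Here the order is reversed. We equalize the masses of the clusters of $\mu$ and apply the global inequality to the resulting measure, which takes the place of the second variation estimate.

\begin{remark}[Provenance of the method]
The value of the minimum in Proposition \ref{P:quartic} below is known from \cite[Theorem 1.1]{DLM}, and Lemma \ref{L:chord} is a pointwise instance of the comparison behind \cite[Theorem 1.2]{DLM}. Our contribution is the direct proofs of these two statements and the deduction of Theorem \ref{T:local} from the first.

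The use of Cauchy--Schwarz is modelled on Welch's bound \cite{Welch} and on the rank lemma $(\operatorname{tr}A)^2\le\operatorname{rank}(A)\operatorname{tr}(A^2)$ for symmetric matrices, a standard tool for equilateral sets \cite[\S6.2]{Swanepoel}. Polyanskii \cite{Polyanskii} used the rank and signature of the matrix $(1-|x_i-x_j|^2)$ to study almost-equidistant sets. That matrix can have rank $n+2$, so the rank lemma alone misses the sharp constant. The point of our identity is that its whole trace is carried by the $n+1$ dimensions of affine functions.
\end{remark}

Section \ref{S:quartic} proves the basic inequality, and Section \ref{S:global} completes the proof of Theorem \ref{T:global}. Section \ref{S:local} proves Theorem \ref{T:local}, and an appendix recovers the variance bound. No result from the cited works is used in the proofs.

\section{Bounding the quartic energy}\label{S:quartic}

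Everything rests on one estimate for the potential
\[
Q(x):=(1-|x|^2)^2=1+4W_{4,2}(x).
\]
As usual, $\spt\mu$ denotes the smallest closed set of full $\mu$-measure.

\begin{proposition}[Dimension bounds the quartic energy]\label{P:quartic}
Every $\mu\in\Prob(\Rn)$ satisfies $\cE_Q(\mu)\ge\frac1{n+1}$.
\end{proposition}

\begin{proof}
We may assume $\cE_Q(\mu)<\infty$. Then $\int Q(x-y)\,d\mu(x)<\infty$ for some $y$, so $\mu$ has finite fourth moments and the integrals below converge absolutely.

The affine functions, restricted to $\spt\mu$, form a subspace of $L^2(\mu)$ of dimension $d\le n+1$. Choose an orthonormal basis $e_1,\dots,e_d$ and put $P(x,y):=\sum_k e_k(x)e_k(y)$. Then $\iint P^2\,d\mu\,d\mu=d$, and
\[
\int f(y)P(x,y)\,d\mu(y)=f(x)\qquad\text{for all affine $f$ and all } x\in\spt\mu .
\]
For fixed $x$, take $f(y)=\frac12-x\cdot(x-y)$, so that $f(x)=\frac12$. Integrating in $x$ gives
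\[
\iint\Big(\frac12-x\cdot(x-y)\Big)P(x,y)\,d\mu(x)\,d\mu(y)=\frac12 .
\]
Exchange $x$ and $y$ and add the two equations. Since $P$ is symmetric, the result is
\begin{equation}\label{identity}
\iint\big(1-|x-y|^2\big)P(x,y)\,d\mu(x)\,d\mu(y)=1 .
\end{equation}
By the Cauchy--Schwarz inequality, $1\le d\,\cE_Q(\mu)\le(n+1)\,\cE_Q(\mu)$.
\end{proof}

\section{Minimizing strong attraction by a chord}\label{S:global}

We rescale $\Wab$ so that, like $Q$, it equals $1$ at the origin and $0$ on the unit sphere:
\[
G(x):=1+\frac{\al\bt}{\al-\bt}\Wab(x)=1+\frac{\bt|x|^\al-\al|x|^\bt}{\al-\bt}.
\]
Theorem \ref{T:global} then says that $\cE_G\ge\frac1{n+1}$, with equality exactly for uniform measures on the vertices of unit $n$-simplices.

\begin{lemma}[The quartic lies below]\label{L:chord}
For $(\al,\bt)$ as in Theorem \ref{T:global} we have $G(x)\ge Q(x)$, with equality if and only if $|x|\in\{0,1\}$.
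\end{lemma}

\begin{proof}
Equality is clear for $|x|\in\{0,1\}$. For any other value $r=|x|$, the function $s\mapsto r^s$ is strictly convex. Let $\ell$ be the affine function that agrees with it at $s=2$ and $s=\al$. As $\bt$ and $4$ lie in $[2,\al]$, we have $r^\bt\le\ell(\bt)$ and $r^4\le\ell(4)$. Hence
\[
\frac{\bt r^\al-\al r^\bt}{\al-\bt}\ \ge\ \frac{\bt\ell(\al)-\al\ell(\bt)}{\al-\bt}\ =\ -\ell(0)\ =\ \ell(4)-2\ell(2)\ \ge\ r^4-2r^2 .
\]
The first inequality is strict if $\bt>2$, and the second is strict if $\al>4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:global}]
Lemma \ref{L:chord} and Proposition \ref{P:quartic} give
\[
\cE_G(\mu)\ge\cE_Q(\mu)\ge\frac1{n+1}.
\]
It remains to find the cases of equality. If $\mu$ puts masses $m_1,\dots,m_k$ on $k$ points at mutual distance one, then
\begin{equation}\label{equilateral}
\cE_G(\mu)=\sum_{i=1}^k m_i^2=\frac1k+\sum_{i=1}^k\Big(m_i-\frac1k\Big)^2 .
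\end{equation}
Taking equal masses shows that any such set of points has $k\le n+1$. So \eqref{equilateral} equals $\frac1{n+1}$ exactly when $k=n+1$ and the masses are equal.

Now let $\mu$ be any measure with $\cE_G(\mu)=\frac1{n+1}$. Then $\cE_G(\mu)=\cE_Q(\mu)$, so by Lemma \ref{L:chord} the closed set $\{(x,y):|x-y|\in\{0,1\}\}$ has full $\mu\otimes\mu$-measure. It therefore contains $\spt\mu\times\spt\mu$. Thus the points of $\spt\mu$ are at mutual distance one. There are at most $n+1$ of them, and we are in the case just treated.
\end{proof}

\section{Deducing local minimality from the global bound}\label{S:local}

Let $\hat\mu$ be as in Theorem \ref{T:local}, and suppose $d_\infty(\mu,\hat\mu)<r<\frac12$. Then $\mu=\sum_i m_i\nu_i$, where each cluster $\nu_i$ is a probability measure concentrated on the ball $B_r(x_i)$. Write
\[
\langle F\rangle_{ij}:=\iint F(x-y)\,d\nu_i(x)\,d\nu_j(y),\qquad
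S:=\sum_{i\ne j}\langle Q\rangle_{ij},\qquad
T:=\sum_i\big\langle|\cdot|^2\big\rangle_{ii},
\]
the first sum being over ordered pairs. Here $S$ measures how far the distances between clusters are from one, and $T$ measures the spread within clusters. Neither involves the masses $m_i$, so we are free to compare them using equal masses.

\begin{lemma}[Spreading a cluster strains the edges]\label{L:spread}
With $c:=4/\min\{n,2\}$, we have $S\ge c(1-2r)T$.
\end{lemma}

\begin{proof}
Proposition \ref{P:quartic}, applied to $\frac1{n+1}\sum_i\nu_i$, reads $S+\sum_i\langle Q\rangle_{ii}\ge n+1$. For $|z|\le2r$ we have $1-Q(z)=(2-|z|^2)|z|^2\ge2(1-2r)|z|^2$. Hence
\[
S\ge\sum_i\langle1-Q\rangle_{ii}\ge2(1-2r)T,
\]
which is the claim for $n\ge2$.

For $n=1$, let $X$ and $Y$ be independent with laws $\nu_0$ and $\nu_1$, and put $D:=|X-Y|\ge1-2r$. The sign of $X-Y$ is constant, so $\Var D=\Var X+\Var Y=T/2$. Therefore
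\[
S=2\,\mathbf E\big[(1+D)^2(1-D)^2\big]\ge2(2-2r)^2\Var D\ge4(1-2r)T. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
Write $\Wab(x)=w(|x|)$. Since $w'(1)=0$ and $w''(1)=\al-\bt$,
\[
\lim_{s\to1}\frac{w(s)-w(1)}{(1-s^2)^2}=\frac{\al-\bt}8,
\qquad\text{while}\qquad
\lim_{s\to0}\frac{-w(s)}{s^2}=\kappa:=\begin{cases}\frac12&\text{if }\bt=2,\\ 0&\text{if }\bt>2.\end{cases}
\]
The inequality $\frac{\al-\bt}8\,c\,m_0m_1>\kappa m_n^2$ is automatic for $\bt>2$, and is exactly \eqref{threshold} for $\bt=2$. So we can choose $0<a<\frac{\al-\bt}8$ and $b>\kappa$, and then $r\in(0,\frac12)$, such that
\begin{gather*}
\theta:=a\,m_0m_1-\frac{b\,m_n^2}{c(1-2r)}>0,\\
w(s)-w(1)\ge a(1-s^2)^2\ \text{ for }|s-1|\le2r,
\qquad w(s)\ge-bs^2\ \text{ for }0\le s\le2r .
\end{gather*}
If $d_\infty(\mu,\hat\mu)<r$, these bounds and Lemma \ref{L:spread} give
\begin{align*}
\cE_{\Wab}(\mu)-\cE_{\Wab}(\hat\mu)
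&=\sum_{i\ne j}m_im_j\langle\Wab-w(1)\rangle_{ij}+\sum_im_i^2\langle\Wab\rangle_{ii}\\
&\ge a\,m_0m_1S-b\,m_n^2T\ \ge\ \theta S\ \ge\ 0 .
\end{align*}

Equal energies force $S=0$, and then $T=0$ by Lemma \ref{L:spread}. Thus $\nu_i=\delta_{y_i}$ for points $y_i\in B_r(x_i)$ at mutual distance one. The affine map sending each $x_i$ to $y_i$ takes $\hat\mu$ to $\mu$. It preserves all edge lengths of the simplex, so it is an isometry. If $r$ was chosen small enough, it is close to the identity and so preserves orientation.
\end{proof}

\appendix

\section{Recovering the isodiametric variance bound}

The proof of Theorem \ref{T:global} used nothing about $G$ except the conclusion of Lemma \ref{L:chord}. It therefore applies to every Borel function $G:\Rn\to[0,+\infty]$, radial or not, such that $G\ge Q$ with equality exactly where $|x|\in\{0,1\}$. One such choice yields the inequality from \cite{LMvar} on which the proof in \cite{LM} is built. We write $\Var(\mu):=\frac12\iint|x-y|^2\,d\mu(x)\,d\mu(y)$.

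\begin{corollary}[Largest variance for a given diameter]
If $\mu\in\Prob(\Rn)$ and $\spt\mu$ has diameter at most one, then $\Var(\mu)\le\frac n{2n+2}$. Equality holds if and only if $\mu$ is uniform on the vertices of a unit $n$-simplex.
\end{corollary}

\begin{proof}
Take $G(x)=1-|x|^2$ for $|x|\le1$, and $G(x)=+\infty$ otherwise. Then $G\ge Q$, with equality exactly where $|x|\in\{0,1\}$. Hence $1-2\Var(\mu)=\cE_G(\mu)\ge\frac1{n+1}$, with the stated cases of equality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCLR} D.~Balagu\'e, J.~A.~Carrillo, T.~Laurent and G.~Raoul,
\emph{Dimensionality of local minimizers of the interaction energy},
Arch. Ration. Mech. Anal. 209 (2013), 1055--1088.

\bibitem{CFP} J.~A.~Carrillo, A.~Figalli and F.~S.~Patacchini,
\emph{Geometry of minimizers for the interaction energy with mildly repulsive potentials},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1299--1308.

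\bibitem{DLM} C.~Davies, T.~Lim and R.~J.~McCann,
\emph{Classifying minimum energy states for interacting particles: regular simplices},
Comm. Math. Phys. 399 (2023), 577--598; arXiv:2109.07091.

\bibitem{KKLS} K.~Kang, H.~K.~Kim, T.~Lim and G.~Seo,
\emph{Uniqueness and characterization of local minimizers for the interaction energy with mildly repulsive potentials},
Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{LM} T.~Lim and R.~J.~McCann,
\emph{Isodiametry, variance, and regular simplices from particle interactions},
Arch. Ration. Mech. Anal. 241 (2021), 553--576; arXiv:1907.13593.

\bibitem{LMvar} T.~Lim and R.~J.~McCann,
\emph{Geometrical bounds for the variance and recentered moments},
Math. Oper. Res. 47 (2022); arXiv:2001.11851.

\bibitem{LS} T.~Lim and G.~Seo,
\emph{Uniqueness and shape of simplex ground states for aggregation--diffusion energies with mild repulsion},
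arXiv:2611.02890.

\bibitem{Lopes} O.~Lopes,
\emph{Uniqueness and radial symmetry of minimizers for a nonlocal variational problem},
Commun. Pure Appl. Anal. 18 (2019), 2265--2282.

\bibitem{NOP} M.~Novaga, F.~Onoue and E.~Paolini,
\emph{Optimal sets for a geometric oscillation energy},
arXiv:2602.22910.

\bibitem{Polyanskii} A.~Polyanskii,
\emph{On almost-equidistant sets},
arXiv:1707.00295.

\bibitem{Swanepoel} K.~J.~Swanepoel,
\emph{Equilateral sets in finite-dimensional normed spaces},
arXiv:math/0406264.

\bibitem{Welch} L.~R.~Welch,
\emph{Lower bounds on the maximum cross correlation of signals},
IEEE Trans. Inform. Theory 20 (1974), 397--399.

\end{thebibliography}

\end{document}
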